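# Antipodal points on complete flat surfaces in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat disc of radius $R$ isometrically immersed in the unit 3-sphere has extrinsic diameter at least $\pi-C/R$, where $C$ is universal, and the order $1/R$ is optimal. Hence every complete flat surface in $S^3$ has extrinsic diameter $\pi$. If its mean curvature is bounded, the surface contains an antipodal pair, whether or not it is compact.

## 1. Introduction

Immersions are smooth, and $\operatorname{diam}f$ denotes the supremum of the spherical distances between points of the image of $f$.

The *diameter problem* asks whether every immersed flat torus in $S^3$ has diameter $\pi$. Enomoto, Kitagawa and Weiner [EKW] showed that a positive answer implies the rigidity of the Clifford tori. The answer was shown to be positive

- for embedded tori, by Kitagawa [K2];
- when the mean curvature does not change sign, by Kitagawa and Umehara [KU];
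- under a topological condition on the Hopf projections of the asymptotic curves, by Enomoto, Kitagawa and Umehara [EKU, Theorem B];
- for all immersed flat tori, in the December 2026 preprint [R, Theorem B].

The last is the strongest result I know. All four concern compact surfaces. We remove compactness, and we prove a sharp estimate that does not even require completeness. Let $\mathbb D_R$ be the open Euclidean disc of radius $R$.

**Theorem 1.** There are universal constants $C,c>0$ with the following properties.

(a) Every isometric immersion $f:\mathbb D_R\to S^3$ satisfies $\operatorname{diam}f\ge\pi-C/R$.

(b) For every $R\ge1$, some isometric immersion $f:\mathbb D_R\to S^3$ satisfies $\operatorname{diam}f\le\pi-c/R$.

No curvature bound is assumed in (a). Passing to the universal cover gives:

**Corollary.** Every complete flat surface immersed in $S^3$ has diameter $\pi$.

By (b), arbitrarily large discs can lack antipodal pairs. Nevertheless:

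**Theorem 2.** Every complete flat surface immersed in $S^3$ with bounded mean curvature contains a pair of antipodal points.

The Corollary and Theorem 2 each contain the diameter theorems of [EKU] and [R]. Theorem 1(a) adds information even for tori, since it finds an almost antipodal pair in every intrinsic ball of radius $R$. I do not know whether the curvature bound in Theorem 2 can be dropped.

**Method and credit.** We use the classical representation $f=a(s)b(t)^{-1}$ of Bianchi (see [S], [K1]). Antipodal pairs correspond to points of $(-A)\cap B$, where $A=a^{-1}a$ and $B=b^{-1}b$. This is the bi-tangent criterion of [KU] in quaternionic form.

We find a path in or near $B$ from $1$ to a special imaginary quaternion $\xi$. A simple loop of the curve $a\xi a^{-1}$ puts a point of $-A$ on the geodesic from $1$ to $\xi$. The key step, Proposition 5.1, shows that $-A$ then meets the path too, or nearly does.

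The use of simple loops goes back to [KU] and [EKU]. The linking argument in §7 is in the spirit of [K2] and [DS]. Nothing from [R] is used. I have seen only its statements, and make no claim about how the methods compare.

## 2. Reduction to two curves

Identify $S^3$ with the unit quaternions, with bi-invariant distance $d$, and $S^2$ with the imaginary ones. Put $g\cdot p=gpg^{-1}$ and $e(\varphi)=e^{i\varphi}j$.

A curve $g$ has *control* $c\in\mathbb C$ if $g'=g\,cj$. Differentiating $g\tilde g^{-1}$ shows that two curves starting at $1$ satisfy
$$d(g(t),\tilde g(t))\le\int_0^t|c-\tilde c|.\tag{2.1}$$
Write $g=z+wj$ with $z,w\in\mathbb C$, and set
$$z=x+iy,\quad \chi=\arg z,\quad\varphi=\arg w,\quad\zeta=2w\bar z,\quad h=|z|^2-|w|^2 .$$
Then $|\zeta|^2+h^2=1$, and
$$z'=-w\bar c,\quad w'=zc,\quad\zeta'=2hc,\quad h'=-2\operatorname{Re}(\zeta\bar c).\tag{2.2}$$
If $a$ has control $e^{i\alpha}$, then $g=\pm a(s_1)^{-1}a(s_2)$ satisfies
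$$dz=\bar we^{i\alpha(s_1)}ds_1-we^{-i\alpha(s_2)}ds_2,\qquad dw=-\bar ze^{i\alpha(s_1)}ds_1+ze^{i\alpha(s_2)}ds_2.\tag{2.3}$$

Let $f:\mathbb D_R\to S^3$ be isometric, with $R\le\infty$. Its shape operator has determinant $-1$. It is classical that the two unit asymptotic vector fields commute [S, Ch. 7]. Their joint flow $p(s,t)$ from $0$ has $|p_s|=|p_t|=1$, so $p_{st}=0$. Thus
$$p(s,t)=\hat a(s)-\hat b(t),\qquad \hat a(s)=\int_0^se^{i\alpha},\quad\hat b(t)=\int_0^te^{i\beta},$$
where we may arrange $0<\alpha(s)-\beta(t)<\pi$.

If $R=\infty$, let $s,t$ range over $\mathbb R$. Otherwise follow $\hat a$ and $\hat b$ in both directions until their modulus first equals $R/3$. This happens by Poincaré–Bendixson, since the fields have no zeros. The formula for $p$ shows that the flow exists on the resulting rectangle.

Let $a,b$ start at $1$ and have controls $e^{i\alpha},e^{i\beta}$. The map $a(s)b(t)^{-1}$ has normal $aib^{-1}$ and fundamental forms
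$$ds^2-2\cos(\alpha-\beta)\,ds\,dt+dt^2,\qquad 2\sin(\alpha-\beta)\,ds\,dt.$$
It is therefore congruent to $f\circ p$. Put
$$A=\{a(s_1)^{-1}a(s_2)\},\qquad B=\{b(t_1)^{-1}b(t_2)\}.$$
Both sets contain $1$ and are invariant under inversion. By bi-invariance,
$$\pi-\operatorname{diam}(f\circ p)=d(-A,B),\tag{2.4}$$
and a point of $(-A)\cap B$ gives an antipodal pair.

Suppose that $R<\infty$, or that the mean curvature $\pm\cot(\alpha-\beta)$ is bounded. Then $\alpha-\beta$ stays in a compact subset of $(0,\pi)$, so one of $\alpha,\beta$ has oscillation less than $\pi/2$. Replacing $(\alpha(s),\beta(t))$ by $(\beta(-s)+\pi,\alpha(t))$ exchanges $A$ and $B$. Adding a constant to both angles conjugates both sets. So we may assume that, for some $\theta<\pi/2$,
$$\beta\text{ stays in a compact subset of }(0,\theta),\qquad\alpha\text{ in a compact subset of }(\theta,\pi).\tag{2.5}$$
Define the open sectors $S=\{0<\arg<\theta\}$ and $S'=\{\theta<\arg<\pi\}$ in $\mathbb C\setminus\{0\}$. In §§3–6, the constants $C$ and those in $O(\cdot)$ are universal.

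## 3. Half-turns

Define
$$G=\tfrac12\operatorname{Re}\big(e^{-i\theta}(z^2+w^2)\big)-\tfrac12\cos\theta=|w|^2\sin\varphi\sin(\theta-\varphi)+|z|^2\sin\chi\sin(\theta-\chi).$$
The last term equals $xy\sin\theta-y^2\cos\theta$.

The *reflection* $(z,w,c)\mapsto(\bar z,e^{i\theta}\bar w,e^{i\theta}\bar c)$ preserves (2.2) and $S$, and takes $S'$ to $-S'$. Let $F$ be $G$ composed with the reflection, and put $m=\min(F,G)$. Then $m\le0$ where $w\in\partial S$, and $m=G$ where $x\ge0\ge y$.

By (2.2), $G'=2|z||w|\sin(\theta-\varphi-\chi)\operatorname{Im}c$. Hence
$$G'>0\quad\text{if } w\in S,\ x>0\ge y,\ \operatorname{Im}c>0.\tag{3.1}$$
We also have
$$\zeta\notin\partial S\quad\text{if } w\in S,\ m>0,\ h\ge0.\tag{3.2}$$
Indeed, $\zeta\neq0$ there. If $\arg\zeta=\theta$, then $\chi=\varphi-\theta$, and
$$G=\sin(\theta-\varphi)\big(|w|^2\sin\varphi-|z|^2\sin(2\theta-\varphi)\big)\le0,$$
because $\sin(2\theta-\varphi)-\sin\varphi=2\cos\theta\sin(\theta-\varphi)\ge0$. The reflection excludes $\arg\zeta=0$.

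**Lemma 3.1.** Here $\theta=\pi/2$ is allowed. Let $g(0)=1$, and let $g$ have continuous control in $S$. For $t>0$, up to and including the first zero of $x$, we have $w\in S$, $m>0$, $x'<0$ and $\int_0^t|c|<\pi$.

*Proof.* Initially $w\in S$ and $x>0$. While this holds, $m$ increases strictly from $0$, by (3.1) and its reflection. So $w$ cannot reach $\partial S$. Also $x'=-\operatorname{Re}(w\bar c)<0$.

For the length, apply this with $\theta=\pi/2$. Writing $w=v+iu$ and $c=c_1+ic_2$, we get $uv>|xy|$. Now
$$xv'-vx'=(x^2+v^2)c_1+(uv-xy)c_2,\qquad xu'-ux'=(x^2+u^2)c_2+(uv+xy)c_1.$$
So $\arg(x+iv)$ and $\arg(x+iu)$, which lie in $[0,\pi/2]$, grow at rates at least $c_1$ and $c_2$. Finally, $|c|<c_1+c_2$. ∎

By rotating $w$ and $c$ together, we see that $w$ lies in any open sector of angle at most $\pi/2$ that contains the control.

A **half-turn** is a curve $b_*:[0,\tau]\to S^3$ with $b_*(0)=1$ and continuous control in $S$, such that $x>0$ on $[0,\tau)$ and $z(\tau)=0$. It ends at a point $\xi=e(\rho)$ with $0<\rho<\theta$. Define the open set
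$$V=\{w\in S,\ \zeta\in S,\ m>0\}\subset S^3.$$
On $V$ we have $z\ne0$ and $|\chi|<\theta$, so $x>0$.

**Lemma 3.2.** A half-turn lies in $V$ for $0<t<\tau$.

*Proof.* We have $w\in S$ and $m>0$ by Lemma 3.1, and $\zeta\in S$ for small $t$. By (3.2), $\zeta\notin\partial S$ when $h\ge0$.

The curve $(\tilde z,\tilde w)(t)=e^{i\rho}(\bar w,\bar z)(\tau-t)$ starts at $1$, has control $c(\tau-t)$, and has $\operatorname{Re}\tilde z>0$ on $[0,\tau)$. At corresponding times it has the same $\zeta$ and the opposite $h$. Applying Lemma 3.1 and (3.2) to it shows that $\zeta\notin\partial S$ when $h\le0$. ∎

**Lemma 3.3.** Let $g$ be a Lipschitz curve with measurable control in a compact subset of $S'$, and let $g(0)\in V$. Follow $g$ forwards if $y(0)<0$ and backwards if $y(0)>0$. Then $g$ stays in $V$ up to and including the first zero of $y$. It reaches this zero within length $13$, provided it is defined that far.

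*Proof.* By reflection and time reversal, assume $y(0)<0$. Suppose that $g$ first leaves $V$ at a time $s_*$, with $y\le0$ so far. By (3.1), $m=G$ has increased, so $m>0$ and $w\in S$ at $s_*$. Thus $\zeta(s_*)\in\partial S$.

Put $\nu=\arg\zeta=\varphi-\chi$. Since $\nu\ge\varphi$, the function $N=\operatorname{Im}(e^{i\theta}\bar\zeta)$ must vanish at $s_*$, having been positive before. By (3.2), $h(s_*)<0$. But then $N'=-2h|c|\sin(\arg c-\theta)>0$ near $s_*$, a contradiction.

On the arc in question, $\varphi'$ and $\chi'$ are positive multiples of $\sin(\arg c-\nu)>0$. Each of $\varphi,\chi$ therefore has variation at most $\theta$. Writing $|z|=\sin\eta$ with $0<\eta<\pi/2$, we have
$$c=\bar zw'-w\bar z'=e^{i\nu}\big(-\eta'+i\sin\eta\cos\eta\,(\varphi'+\chi')\big).$$
Taking $\operatorname{Im}(e^{-i\theta/2}\,\cdot)$ gives
$$|c|\sin\tfrac\theta2\le-\eta'\sin(\nu-\tfrac\theta2)+\tfrac12(\varphi'+\chi').$$
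Integration by parts bounds the length by $\pi+(\pi+1)\theta/\sin\frac\theta2<13$. ∎

We next look for half-turns in $B$. Let $t^*\in(t,t+\pi)$ be the first time at which $b(t)^{-1}b(t^*)$ has $x=0$, and write
$$b(t)^{-1}b(t^*)=i\sin\eta+\cos\eta\;e(\varphi),\qquad|\eta|<\pi/2,\quad 0<\varphi<\theta.$$
If $\eta(t)=0$, then $B$ contains a half-turn. By (2.3) and the implicit function theorem, $t^*$ is a $C^1$ function of $t$, with
$$(t^*)'=\frac{\cos(\beta(t)-\varphi)}{\cos(\beta(t^*)-\varphi)}\in\Big(0,\frac1{\cos\theta}\Big].$$
Where $\eta\ne0$, the formula for $dw$ gives
$$e^{i\beta(t)}+e^{i\beta(t^*)}(t^*)'=e^{i\varphi}(\varphi'\cot\eta+i\eta').\tag{3.3}$$
In particular, $\varphi'\cot\eta\ge\cos\theta>0$. All of this needs only continuity of $\beta$.

**Proposition 3.4.** Let $0<6\delta<\theta$, and let $b$ be defined on an interval of length $T\ge C/\delta$. Then there is a half-turn, all of whose points lie within $C\delta$ of $B$, that ends at $e(\rho)$ with $\delta\le\rho\le\theta-\delta$.

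*Proof.* Truncate $\beta$ to take values in $[2\delta,\theta-2\delta]$. By (2.1), this moves the arcs $b(t)^{-1}b(t+\cdot)$ of length at most $\pi$ by $O(\delta)$. Let $\epsilon$ be a small universal multiple of $\delta$.

If $|\eta|\ge\epsilon$ throughout, then $\varphi$ is monotone. Integrate (3.3), the last term by parts, and take the component along $e^{i\theta/2}$. This gives
$$(T-\pi)/\sqrt2\le\theta/\epsilon+\tfrac\pi2(2+\theta),$$
which is false if $C$ is large. So some arc $g=b(t)^{-1}b(t+\cdot)$ has $|z(\tau)|<\epsilon$ at the first zero $\tau\in[\pi/2,\pi)$ of $x$.

We correct $g$ on $I=[\tau-\frac12,\tau]$, where $h<-\frac12$. On $I$ set
$$\zeta_*(u)=\zeta(u)-4(u-\tau+\tfrac12)^2\zeta(\tau),\qquad h_*=-\sqrt{1-|\zeta_*|^2},\qquad c_*=\frac{\zeta_*'}{2h_*}.$$
Before $I$ set $c_*=c$. Then $c_*$ is continuous and $c_*-c=O(\epsilon)$, so $c_*\in S$.

Let $b_*$ start at $1$ with control $c_*$. The pair $(\zeta_*,h_*)$ solves the last two equations of (2.2) for this control. Hence $b_*(\tau)$ has $h=-1$, that is, $z=0$.

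On $I$, the curve $g$ has $|w|>\frac12$, and $\varphi\in[2\delta,\theta-2\delta]$ by the remark after Lemma 3.1. By (2.1), $b_*$ has $\varphi\in[\delta,\theta-\delta]$ there. Hence its real part decreases strictly on $I$, and $b_*$ is a half-turn. ∎

## 4. Loops

Fix $\xi=e(\rho)$ with $0<\delta\le\rho\le\theta-\delta$, and let $\gamma=a\cdot\xi$. Then $\gamma'=-2\sin(\alpha-\rho)\,a\cdot i$. So $\gamma$ is a regular curve in $S^2$, and $a$ lifts its tangent frame. Its arclength $\ell$ and geodesic curvature $\kappa$ satisfy
$$(\kappa+i)\,d\ell=2e^{i(\alpha-\rho)}ds,\qquad|\kappa|\le\cot\delta,\qquad d\ell/ds\ge\delta.\tag{4.1}$$

By Hopf's Umlaufsatz and stereographic projection, the frame of a simple closed curve in $S^2$ lifts to a path from $g$ to $-g$. At a corner, the frame is turned through the exterior angle.

Suppose, then, that $\gamma|_{[s_1,s_2]}$ followed by a geodesic segment of length $l\ge0$ is a simple closed curve, with exterior angles in $(-\pi,\pi)$ of sum $\vartheta$. It follows that
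$$d\big(-a(s_1)^{-1}a(s_2),\,e^{-\vartheta\xi/2}\big)\le l/2.\tag{4.2}$$
If $\gamma$ is not injective on an interval, a shortest closed subarc is simple. Its endpoints satisfy
$$-a(s_1)^{-1}a(s_2)=e^{\psi\xi},\qquad|\psi|\le\pi/2.\tag{4.3}$$
This also holds if the corner is a cusp, since the left side is then $\pm\xi$.

**Proposition 4.1.** Let $J$ be a compact interval with $|\int_Je^{i\alpha}|\ge C/\delta$, and let $a$ be defined on its closed $1/\delta$-neighbourhood $J^+$. Then either (4.3) holds for some $s_1,s_2\in J^+$, or $d(-A,\{1,\xi\})\le C\delta$.

*Proof.* We may assume that $\gamma$ is injective on $J^+$. Parametrize by arclength, so that $J=[\ell_-,\ell_+]$ and $J^+\supset[\ell_--1,\ell_++1]$. Since $|\gamma''|\le1/\sin\delta$,
$$d(\gamma(\ell_1),\gamma(\ell_2))\ge(\ell_2-\ell_1)/2\qquad\text{if }0\le\ell_2-\ell_1\le\delta.\tag{4.4}$$
Call a pair *far* if $\ell_2-\ell_1\ge\delta$.

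Suppose first that every far pair in $J$ has images more than $\delta/4$ apart. By packing, $\gamma|_J$ has length $O(1/\delta)$.

To bound its turning, join its endpoints by a minimizing geodesic. Divide this into $O(1/\delta)$ closed pieces of length at most $\delta/4$. In each piece that meets $\gamma(J)$, mark the first and last point of $\gamma(J)$. Two successive marked points are either within $\delta/4$, or bound an open segment missing $\gamma(J)$. The arc of $\gamma$ between them has $|\int\kappa\,d\ell|\le1$ in the first case. In the second case it has $|\int\kappa\,d\ell|\le4\pi$, by Gauss–Bonnet. Adding these signed integrals gives $\int_J\kappa\,d\ell=O(1/\delta)$. By (4.1), the two bounds contradict the hypothesis if $C$ is large.

Thus the minimum of
$$d(\gamma(\ell_1),\gamma(\ell_2))+\delta\big[(\ell_--\ell_1)_++(\ell_2-\ell_+)_+\big]$$
over far pairs in $J^+$ is at most $\delta/4$. A minimizing pair lies in the interior of $J^+$, and has $\ell_2-\ell_1>\delta$ by (4.4). By first variation, its chord meets $\gamma$ at angles $\pi/2+O(\delta)$ at both ends.

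The open chord contains no point $\gamma(\ell)$ with $\ell_1<\ell<\ell_2$. Otherwise, by minimality, neither $(\ell_1,\ell)$ nor $(\ell,\ell_2)$ would be far, and (4.4) would give $\ell_2-\ell_1\le\delta/2$.

So (4.2) applies, with $\vartheta$ within $O(\delta)$ of $0$ or $\pm\pi$. Since $A=A^{-1}$, the second alternative follows. ∎

## 5. A loop forces an intersection

**Proposition 5.1.** Let $b_*$ be a half-turn ending at $\xi=e(\rho)$, and suppose that (4.3) holds.

(a) If $0<\epsilon<1$ and $a$ is defined within distance $40+2/\epsilon$ of $s_1$ and $s_2$, then $d(-A,b_*([0,\tau]))\le2\epsilon$.

(b) If $a$ is defined on $\mathbb R$ and satisfies (2.5), then $-A$ meets $b_*([0,\tau])$.

*Proof.* Exchanging $s_1,s_2$ if necessary, assume $\psi\ge0$. Both claims are clear if $\psi\in\{0,\pi/2\}$ or $1\in-A$, and (a) is clear if $\psi\ge\pi/2-\epsilon$. So assume $1\notin-A$ and $0<\psi<\pi/2-\epsilon$. We work in the spherical triangle
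$$\mathcal T=\{\sin\eta+\cos\eta\;e(\varphi):\ 0\le\eta\le\pi/2,\ 0\le\varphi\le\theta\}\subset\{y=0\}.$$
The point $1$ is a vertex, and $\xi$ lies on the opposite side.

*Step 1: a path in $-A$ across $\mathcal T$.* Let $\Phi(s_1,s_2)=-a(s_1)^{-1}a(s_2)$. By (2.3), both partial derivatives of $y\circ\Phi$ are positive where $w\in S$. So through the given pair, the set $\{y\circ\Phi=0\}$ is a curve $(\sigma(r),r)$ with $\sigma'<0$.

Let $(r_-,r_+)$ be the maximal interval on which it continues with $P(r)=\Phi(\sigma(r),r)$ satisfying $w\in S$ and $\eta>\epsilon$. By (2.3),
$$e^{i\alpha(\sigma)}|\sigma'|+e^{i\alpha(r)}=e^{i\varphi}(-\eta'+i\varphi'\cot\eta).$$
Hence $\varphi'>0$. Put $q=\sin(\varphi-\frac\theta2)$ and take $\operatorname{Im}(e^{-i\theta/2}\,\cdot)$ to get
$$(|\sigma'|+1)\sin\tfrac\theta2\le-(\eta q)'+(\eta+\cot\eta)\,q'.$$
Since $q$ increases and $|q|\le\sin\frac\theta2$, we obtain $\int(|\sigma'|+1)\,dr\le2\pi+2/\epsilon$. So $P$ extends to $[r_-,r_+]$. At each end, either $w\in\partial S\setminus\{0\}$ or $\eta=\epsilon$.

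At an end not on $\partial\mathcal T$, prolong $P$ for time $\epsilon$ by decreasing $\eta$ to $0$ at unit speed, with $\varphi$ fixed. Then extend $P$ to $\mathbb R$ by constants $P_\pm\in\partial\mathcal T$. We have $\varphi(P_-)<\rho<\varphi(P_+)$, so these two points separate $1$ from $\xi$ in $\partial\mathcal T$.

*Step 2: projecting the half-turn to $\mathcal T$.* For $s\in[r_--14,r_++14]$ and $0<t<\tau$, consider the curve
$$r\mapsto b_*(t)a(s)^{-1}a(r).$$
It has control $e^{i\alpha}$, and at $r=s$ it lies in $V$ by Lemma 3.2. By Lemma 3.3, it reaches $y=0$ at a time $\hat r(s,t)$ with $|\hat r-s|\le13$. Call the point reached $\Pi(s,t)$. It lies in $V\cap\{y=0\}$, which is in the interior of $\mathcal T$. Since $y'>0$ where $w\in S$, both $\hat r$ and $\Pi$ are continuous. For $t\in\{0,\tau\}$, put $\hat r=s$ and $\Pi=b_*(t)$.

Let $t_n\to t$, with $s_n$ arbitrary. A subsequence of the arcs from $b_*(t_n)$ to $\Pi(s_n,t_n)$ converges to a Lipschitz arc in $\overline V$ along which $|y|$ does not increase. Its control lies in the closed convex hull of the values $e^{i\alpha}$, a compact subset of $S'$.

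- If $t=0$, the limit arc has zero duration, since otherwise $w$ would enter $\pm S'$.
- If $t=\tau$, it has zero duration, since $y=0$ at $\xi$ and $y'>0$ nearby.
- If $0<t<\tau$, it ends in $V$ by Lemma 3.3.

So $\hat r$ and $\Pi$ are continuous also at $t=0,\tau$. Moreover,
$$\text{every limit of values of }\Pi\text{ lies in }V\cup\{1,\xi\}.\tag{5.1}$$
In case (b), this holds with $s$ ranging over all of $\mathbb R$.

*Step 3: intersection.* Identify $\mathcal T$ homeomorphically with a square, so that $1,\xi,P_-,P_+$ lie on its bottom, top, left and right sides. Consider $\Pi(s,t)-P(\hat r(s,t))$ on $[r_--14,r_++14]\times[0,\tau]$. Its first coordinate is $\ge0$ at the left end and $\le0$ at the right end. Its second coordinate is $\le0$ at $t=0$ and $\ge0$ at $t=\tau$. By the Poincaré–Miranda theorem, $\Pi(s,t)=P(\hat r)$ for some $(s,t)$.

If $\hat r\in[r_-,r_+]$, cancelling $a(\hat r)$ gives $b_*(t)=\Phi(\sigma(\hat r),s)\in-A$.

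Otherwise $P(\hat r)$ lies on a prolongation, because $\Pi$ omits $P_\pm$. Then $P(\hat r)$ is within $2\epsilon$ of $\Phi(\sigma(r_\pm),\hat r)$. So $b_*(t)$ is within $2\epsilon$ of $\Phi(\sigma(r_\pm),s)$. This proves (a).

If (b) failed, the second case would occur for all small $\epsilon$. On the prolongations $\eta\le\epsilon$. Also $|\varphi-\rho|$ is bounded below there independently of $\epsilon$, since $\varphi'>0$. Values of $\Pi$ would therefore accumulate at a point other than $\xi$ with $z=0$. This contradicts (5.1). ∎

## 6. Proof of Theorem 1

**(a)** Put $\delta=K/R$, with $K$ a large universal constant. We may assume $\delta<1/10$. By (2.4), it suffices to show $d(-A,B)=O(\delta)$.

If $\theta\le6\delta$, compare $b$ with $e^{tj}$ using (2.1). This gives $d(b(\pi),-1)\le6\pi\delta$, and $-1\in-A$.

Otherwise, $b$ is defined on an interval of length at least $R/3$. So Proposition 3.4 gives a half-turn $b_*$ within $O(\delta)$ of $B$, with endpoint $\xi$.

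Let $J=[0,s_+]$, where $s_+>0$ is the first time that $|\hat a|=R/6$. Then $a$ is defined on the $R/6$-neighbourhood of $J$, and Proposition 4.1 applies. Either $-A$ comes within $O(\delta)$ of an endpoint of $b_*$, or Proposition 5.1(a) applies with $\epsilon=\delta$. In both cases $d(-A,B)=O(\delta)$.

**(b)** For small $\lambda>0$, take
$$\alpha=\pi/2+\lambda s,\qquad\beta=\lambda t,\qquad|s|,|t|\le1/(10\lambda).$$
The map $\hat a(s)-\hat b(t)$ is the rescaling by $1/\lambda$ of a fixed local diffeomorphism. So the flat surface $a(s)b(t)^{-1}$ contains an intrinsic disc of radius $c_0/\lambda$, with $c_0$ universal. It suffices to bound $d(-A,B)$ below by a universal multiple of $\lambda$.

Put $n=\sqrt{1+\lambda^2/4}$ and $u=s_2-s_1$. Substitution in (2.2) shows that $a(s_1)^{-1}a(s_2)$ has
$$z=\Big(\cos nu+\frac{i\lambda}{2n}\sin nu\Big)e^{-i\lambda u/2},\qquad w=\frac{\sin nu}{n}\,e^{i\alpha((s_1+s_2)/2)}.$$
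The same formulas hold for $b$, with $\beta$ and $v=t_2-t_1$.

Let $\Delta$ be the distance between a point of $-A$ and a point of $B$. Their $w$-coordinates lie on real lines at an angle within $1/5$ of $\pi/2$. So $\sin nu$ and $\sin nv$ are $O(\Delta)$. Let $k,l$ be the integers nearest to $nu/\pi$ and $nv/\pi$. Comparing $z$-coordinates gives
$$\big|(-1)^ke^{-i\lambda k\pi/2n}+(-1)^le^{-i\lambda l\pi/2n}\big|=O(\Delta).$$
Both exponents have modulus at most $1/5$. So the left side is at least $1$ if $k-l$ is even, and at least $\lambda$ if $k-l$ is odd. Hence $\lambda=O(\Delta)$. ∎

## 7. Proof of Theorem 2

Pass to the universal cover, so that $a,b$ are defined on $\mathbb R$ and satisfy (2.5). Constants may now depend on the surface and on $\rho$, and $\asymp$ means equality up to bounded positive factors. **Assume throughout that $(-A)\cap B=\emptyset$.** In particular, $-1\notin A\cup B$.

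### Companions

This subsection does not use $\theta<\pi/2$, so it also applies with $a$ and $b$ exchanged.

Fix $\xi=e(\rho)$ with $0<\rho<\theta$. A *transversal* is one of the curves
$$k(t)=e^{t\xi}\qquad\text{or}\qquad k_{t_0}(t)=b(t_0)^{-1}b(t_0+t).$$
Write $e^{i\beta_k}$ for its control, and put
$$\Psi_k(s,t,Y)=a(s)e^{iY}k(t)^{-1}.$$
Near $(s_0,0,0)$, the partial derivatives of $a(s_0)^{-1}\Psi_k$ are uniformly close to $e(\alpha)$, $-e(\beta_k)$ and $i$. By (2.5), all averages of such triples are uniformly independent. So $\Psi_k$ is a bi-Lipschitz chart there, with radius and constants independent of $s_0$ and $k$.

A *companion* of $a$ is a continuous solution $(s,t,Y)(\sigma)$, on an interval, of
$$\Psi_k(s,t,Y)=-a(\sigma),$$
whose *size* $D=|t|+|Y|$ stays below a small constant. It can be continued as long as its size stays small. It can also be rewritten using any other transversal, continuously in $t_0$. This changes the size by a bounded factor, because the size is comparable to the distance from $-a(\sigma)$ to the nearby arc of $a$.

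Differentiating gives
$$k(t)^{-1}\cdot e(\alpha(\sigma))=e(\alpha(s)-2Y)\,s'-e(\beta_k(t))\,t'+iY'.$$
In particular, $Y'=-2\int_0^t\sin(\alpha(\sigma)-\beta_k)+O(t^2)$. Therefore
$$s'\asymp1,\qquad|t'|\le C,\qquad|Y'|\asymp|t|.\tag{7.1}$$
The same holds for small solutions of $\Psi_k=+a(\sigma)$.

The coordinate $Y$ of a companion cannot vanish if $k=k_{t_0}$, by our assumption. Nor can it vanish if $k=e^{t\xi}$ and $a\cdot\xi$ is injective. In both cases,
$$|Y|\ge D^2/C.\tag{7.2}$$
Indeed, by (7.1), $t$ keeps half its size for a time $\asymp|t|$ in either direction. There $Y$ is monotone and changes by at least $t^2/C$ in either direction.

Say that $a$ *sweeps* if, for some small $D_0>0$, there are companions of maximal size $D_0$ whose minimal sizes tend to $0$. By restriction, $D_0$ can then be taken as small as we like.

**Lemma 7.1.** Neither $a$ nor $b$ sweeps.

*Proof.* By symmetry, suppose that $a$ sweeps. Fix $\xi'=e(\rho')$ with $\theta<\rho'<\pi$.

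*Case 1: $b$ is injective.* By Arzelà–Ascoli, there are arbitrarily close pairs among the arcs $b(n+\cdot)|_{[0,1]}$, $n\in\mathbb N$. So for each small $\epsilon$, we can solve
$$b(\sigma)=b(s)e^{iY}e^{-t\xi'}$$
on a unit $\sigma$-interval with $s\ne\sigma$ and $|t|+|Y|\le\epsilon$. Injectivity gives $(t,Y)\ne(0,0)$.

At some point, $t^2\le C\epsilon|Y|$. Otherwise (7.1) would make $\operatorname{sgn}(Y)\sqrt{|Y|}$ monotone, with variation exceeding $2\sqrt\epsilon$ if $C$ is large. Letting $\epsilon\to0$, we obtain
$$g_n=b(t_n)^{-1}b(t_n')\to1,\qquad y(g_n)\ne0,\qquad d(g_n,1)^2=o(|y(g_n)|).$$
By exchanging $t_n$ and $t_n'$, we may prescribe the sign of $y(g_n)$.

On each of the sweeping companions, the sign of $Y$ relative to $k_{t_0}$ is independent of $\sigma$ and $t_0$. Passing to a subsequence, assume it is the same for all of them. Give $y(g_n)$ this sign.

Fix a large $n$, and follow the $Y$-coordinate of $-a(\sigma)g_n^{-1}$ along a companion, in the charts $\Psi_k$ with $k=k_{t_n}$. Where the size is $D_0$, this coordinate has the sign of $y(g_n)$, by (7.2).

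Where the size is minimal, this coordinate is arbitrarily close to the $Y$-coordinate of $a(s)g_n^{-1}$. The latter satisfies
$$e^{iY}=a(\tilde s)^{-1}a(s)\,g_n^{-1}k(t),\qquad |\tilde s-s|+|t|=O(d(g_n,1)).$$
Hence it equals $-y(g_n)+O(d(g_n,1)^2)$, which has the opposite sign.

So the coordinate vanishes somewhere. There $-a(\sigma)b(t_n')^{-1}=a(s)b(t_n+t)^{-1}$, contrary to our assumption.

*Case 2: $b$ is not injective.* Then a subarc of $b$ is a simple closed curve $L\subset S^3$. The linking number $W(g)=\operatorname{lk}(L,Lg)$ is locally constant off $L^{-1}L\subset B$, and $W(g^{-1})=W(g)$. Since $-A$ is connected and misses $B$, we have $W=W(-1)$ on $-A$.

Because $L$ is embedded, the points of $L^{-1}L$ in a small ball $U$ about $1$ come from short subarcs. They therefore have $w\in\pm\overline S$. The two sets $U\cap\{\pm w\in S'\}$ are connected and are exchanged by inversion, so $W$ takes a single value on their union.

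Since $a$ sweeps, $1\in\overline{-A}$. Take $-a(s_1)^{-1}a(s_2)$ very near $1$, and increase $s_2$ by a small fixed amount. This gives a point of $-A$ in that union. Hence
$$W(e^{\psi_0\xi'})=W(-1)\quad\text{for small }\psi_0>0.\tag{7.3}$$

Now $L$ lifts the tangent frame of the closed regular $C^1$ curve $L\cdot\xi'$, which has bounded curvature. Approximate this curve in $C^1$, keeping the curvature bounded, by a smooth curve whose only self-intersections are transverse double points. The lift $L_1$ of its frame is embedded and still satisfies (7.3). It is disjoint from $-L_1$, and from $L_1e^{\psi\xi'}$ for $0<\psi\le\psi_0$.

Each double point gives exactly one ordered pair $(t,t')$ with $L_1(t)=L_1(t')e^{\psi\xi'}$ and $\psi_0<\psi<\pi$. As $\psi$ passes this value, the two strands cross transversally and the linking number changes by $\pm1$. By (7.3), the number of double points is even.

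However, a generic closed spherical curve whose frame has a closed lift has an odd number of double points (Whitney [W]; see [EKU, §2.3]). This is a contradiction. ∎

### Conclusion

**Lemma 7.2.** $B$ contains a half-turn.

*Proof.* Otherwise $\eta$ never vanishes in (3.3). Then $\varphi$ is monotone and bounded, and $|\varphi'|\ge\cos\theta\,|\tan\eta|$. So $\eta$ is integrable. It is also Lipschitz by (3.3), so $\eta\to0$ as $t\to\infty$.

Thus $b(t)^{-1}b(t^*)\to e(\varphi_\infty)$, and hence $b(t)^{-1}b(t^{**})\to-1$. This gives a companion of $b$ whose size is positive and tends to $0$. So $b$ sweeps, contradicting Lemma 7.1. ∎

Let $\xi=e(\rho)$ be the endpoint of this half-turn.

**Lemma 7.3.** The curve $\gamma=a\cdot\xi$ is not injective.

*Proof.* Suppose it is. We first show that $-1\in\overline A$. If not, the set $\Lambda$ of limit points of $a(s)$ as $s\to+\infty$ is compact, connected and disjoint from $-\Lambda$.

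Let $p\in\Lambda$. Any $q\in\Lambda$ with $q\cdot\xi=p\cdot\xi$ lies in $\{p,\pm p\xi\}$. Otherwise two disjoint arcs of $\gamma$, of bounded curvature, would pass arbitrarily near one point at a definite angle, and would cross.

Suppose that $\pm p\xi\notin\Lambda$. Then $a$ is near $p$ at every late passage of $\gamma$ near $p\cdot\xi$. So $\gamma$ crosses a short geodesic segment through $p\cdot\xi$ infinitely often, eventually always almost orthogonally and in the same direction. Apply (4.2) to two consecutive late crossings, where $\vartheta$ is near $0$. It shows that $a(s_2)$ is near $-a(s_1)$, although both are near $p$.

Hence $\Lambda\xi\subset\Lambda\cup(-\Lambda)$. By connectedness, $\Lambda\xi\subset\Lambda$ or $\Lambda\xi\subset-\Lambda$. Either way $-\Lambda=\Lambda\xi^2\subset\Lambda$, a contradiction. Thus $-1\in\overline A$.

There are therefore companions, for $k=e^{t\xi}$, of arbitrarily small initial size. Since $a$ does not sweep, one of them extends to all $\sigma\in\mathbb R$, with size small and bounded away from $0$. By (7.2), $|Y|$ is bounded away from $0$. By (7.1), $\sigma\mapsto s$ is an increasing diffeomorphism of $\mathbb R$. Moreover,
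$$\gamma(\sigma)=a(s)\cdot e(\rho+2Y).$$

Consider the strip of pairs $(s,r)$ with $r$ between $0$ and $2Y$, immersed in $S^2$ by $(s,r)\mapsto a(s)\cdot e(\rho+r)$. The induced metric $4\sin^2(\alpha-\rho-r)\,ds^2+dr^2$ is complete, and the two edges are a positive distance apart. Both edges parametrize $\gamma$, and the strip lies to the left of one and to the right of the other.

Glue copies of the strip, indexed by $\mathbb Z$, edge to edge. The result is a complete, connected, noncompact surface without boundary, with a local isometry to $S^2$. Such a map is a covering, which is impossible. ∎

By Lemma 7.3, (4.3) holds for some $s_1,s_2$. By Proposition 5.1(b), $-A$ meets the half-turn of Lemma 7.2, which lies in $B$. This contradicts $(-A)\cap B=\emptyset$ and proves Theorem 2. ∎
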